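\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{condition}{Condition}
\newcommand{\proof}{\noindent\textbf{Proof. }}
\newcommand{\qed}{{\hfill$\blacksquare$}\medskip}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ord}{\mathrm{ord}}

\begin{document}

\title{Chow Forms of Codimension Two,\\ Integer Points and Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a deterministic algorithm which decides whether the Chow form of a
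toric variety of codimension two vanishes at a rational line with non-zero
Pl\"ucker coordinates. It runs in polynomial time when exponents and
coefficients are written in binary and the dimension is part of the input.
More generally, it decides whether $m$ linearly independent Laurent
polynomials in $m+2$ monomials have a common zero in the torus, provided
their linear span contains no binomial. The algorithm rests on a bound for
the number of points at which two meromorphic functions both equal $1$.
This bound is polynomial in the genus, in the number of distinct zeros and
poles, and in the logarithm of the degree.
\end{abstract}

\section{Introduction.}

A basic problem of sparse elimination is to decide whether a resultant or a
discriminant vanishes, in time polynomial in the \emph{logarithm} of the
degree. Without restrictions on the monomials this is hard already in one
variable \cite{Pl,KS}. A natural parameter is the codimension of the toric
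variety defined by the monomials. In codimension one the question reduces to
comparing two products of powers of integers, which can be done in
polynomial time; see \cite{BRS}. In codimension two the Chow form and the
discriminant are known explicitly through the work of Dickenstein and
Sturmfels \cite{DS}, but the formulas involve determinants of exponential
size.

Another line of work fixes the total number of monomials and bounds the
coefficients. In that setting Filaseta, Granville and Schinzel \cite{FGS}
compute greatest common divisors in one variable, and Amoroso, Sombra and
Zannier \cite{ASZ} describe multiple roots. Amoroso, Leroux and Sombra
\cite{ALS} treat overdetermined systems in several variables, assuming an
effective form of Zilber's conjecture.

Here we let the number of variables, the number of monomials and the
coefficients all grow. Theorem \ref{thm:line} decides in deterministic
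polynomial time whether a line in $\PP^{N-1}$ meets a given subgroup of the
torus. Its hypothesis, Condition \ref{cond}, holds whenever the Pl\"ucker
coordinates of the line are non-zero. Corollaries \ref{cor:systems},
\ref{cor:chow} and \ref{cor:disc} give the consequences for sparse systems,
Chow forms and $\cA$-discriminants.

Gale duality \cite{BS} turns these problems into a pair of equations
$u=v=1$, where $u$ and $v$ are rational functions of one variable with huge
degree but few distinct zeros and poles. We study this pair on any compact
Riemann surface, of genus $g$ say. Suppose that $u,v$ are multiplicatively
independent modulo constants, have degree at most $H$, and have their zeros
and poles in a set $S$. Put $n=2g+\sharp S$. Theorem \ref{thm:count} says
that
\begin{equation}\label{eq:intro}
\sharp\{u=v=1\}\;=\;O\big(n^2+n(\log H)^9\big)
\end{equation}
with an absolute constant. The uniform bound of Corvaja and Zannier
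\cite{CZ} is $O(n^{1/3}H^{2/3})$, and (\ref{eq:intro}) is stronger once $H$
exceeds a suitable power of $n$. For a fixed curve and a fixed $S$ there are
bounds independent of $H$ \cite{BMZ,AR}, but we need polynomial dependence on
all the data.

The proof of (\ref{eq:intro}) has two parts. Isolated points of
$\{|u|=|v|=1\}$ are counted with Rolle's theorem, in the manner of
Khovanskii \cite{Kh}. On the arcs of that set the solutions become integer
points of a transcendental curve, and we apply the determinant method of
Bombieri and Pila \cite{BP}. General counting theorems for Pfaffian sets are
given in \cite{Pi,BNZ}; our case admits an elementary treatment.

The bound (\ref{eq:intro}) forces the solutions to be algebraic numbers of
small degree. Playing point counts against Galois orbits is the strategy of
Pila and Zannier \cite{PZ}, and Binyamini \cite{Bi} has used it to obtain
polynomial time algorithms for other unlikely intersections. In Theorem
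\ref{thm:algorithm} we locate the solutions by lattice reduction, an idea
which goes back to Coppersmith \cite{Co} and Elkies \cite{El}.

Two things are not achieved. We do not obtain polynomial time for all lines
which violate Condition \ref{cond}, and we do not determine the sign of a
non-zero resultant or discriminant. Section \ref{sec:example} illustrates the
theory and explains the obstacle to removing Condition \ref{cond}.

\section{The level curves $\Gamma_f$.}

In this section and the next, $C$ is a compact connected Riemann surface of
genus $g$. For a non-constant meromorphic function $f$ we let $S(f)$ be its
set of zeros and poles, and we put
$$
\Gamma_f:=\{p\in C\;:\;|f(p)|=1\}\,.
$$
The form $df/f$ has simple poles at $S(f)$ and has $2g-2+\sharp S(f)$ zeros.
The set $\Gamma_f$ is a finite graph without isolated points. Away from the
zeros of $df/f$ it is a smooth real analytic curve with local parameter
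$\arg f$.

\begin{lemma}\label{lem:graph}
Let $E\subset C$ be a finite set containing the zeros of $df/f$. Then
$\Gamma_f\setminus E$ has at most $\sharp E+2g+\sharp S(f)$ connected
components.
\end{lemma}
\proof
By the maximum principle for $\log|f|$, every component of
$C\setminus\Gamma_f$ meets $S(f)$. The exact sequence
$H_2(C,\Gamma_f)\to H_1(\Gamma_f)\to H_1(C)$ therefore gives
$b_1(\Gamma_f)\le\sharp S(f)+2g$. Take as vertices the points of
$E\cap\Gamma_f$ and one point on each component of $\Gamma_f$ which misses
$E$. There are at most $\sharp E+b_0(\Gamma_f)$ vertices, hence at most
$\sharp E+b_1(\Gamma_f)$ edges.
\qed

For non-constant $f,h$ we put $n(f,h):=2g+\sharp(S(f)\cup S(h))$, and we
write $\iota(f,h)$ for the number of isolated points of
$\Gamma_f\cap\Gamma_h$.

\begin{proposition}\label{prop:isolated}
For all non-constant $u,v$ one has $\iota(u,v)\le 48\,n(u,v)^2$.
\end{proposition}
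\proof
Consider first any non-constant $f,h$ and put $R=(dh/h)/(df/f)$. If $R$ is
constant, residues show that it is a non-zero rational number. Then
$\Gamma_f$ and $\Gamma_h$ are equal or disjoint, and $\iota(f,h)=0$.

Otherwise $R$ has degree at most $n(f,h)$, and so has $w=(R-\ii)/(R+\ii)$.
Note that $\Gamma_w=R^{-1}(\RR\cup\{\infty\})$. Let $E$ consist of $S(h)$,
the zeros of $df/f$ and the isolated points of $\Gamma_f\cap\Gamma_w$. Then
$\sharp E\le\iota(f,w)+2n(f,h)$. On a component $J$ of $\Gamma_f\setminus E$
the function $R$ is finite and
$$
d\log|h|\;=\;-\,\mathrm{Im}\,R\cdot d\arg f\,.
$$
The real analytic function $\mathrm{Im}\,R$ has no isolated zero on $J$. So
$|h|$ is constant or strictly monotone on $J$, and $J$ contains at most one
isolated point of $\Gamma_f\cap\Gamma_h$. Lemma \ref{lem:graph} gives
\begin{equation}\label{eq:rolle}
\iota(f,h)\;\le\;2\,\sharp E+n(f,h)\;\le\;2\,\iota(f,w)+5\,n(f,h)\,.
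\end{equation}

Now let $n=n(u,v)\ge2$. We apply this to $(f,h)=(u,v)$ and obtain $w$ of
degree at most $n$. We apply it again to $(f,h)=(w,u)$, where
$n(w,u)\le3n$, and obtain $w_1$ of degree at most $3n$. If $R$ is constant at
either stage we are done. Otherwise $\iota(u,v)\le35n+4\,\iota(w,w_1)$.

We bound $\iota(w,w_1)$ by B\'ezout's theorem, as is done for rational
functions in \cite{PS}. On the surface $C\times\overline C$ consider the
curves
$$
w(p)\overline{w(q)}=1\qquad\textrm{and}\qquad w_1(p)\overline{w_1(q)}=1\,.
$$
They belong to base point free linear systems and have intersection number
$2\deg w\deg w_1\le6n^2$. So their intersection has at most $6n^2$ isolated
points (\cite{Fu}, \S12.2). Let $p$ be an isolated point of
$\Gamma_w\cap\Gamma_{w_1}$ which is not a zero of $dw/w$. At $(p,p)$ the
first curve is smooth and contains the diagonal image of $\Gamma_w$, so its
germ is not contained in the second curve. Hence $(p,p)$ is an isolated
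intersection point. It follows that $\iota(w,w_1)\le6n^2+3n$ and
$\iota(u,v)\le24n^2+47n\le48n^2$.
\qed

\section{Integer points and the equations $u=v=1$.}

For a positive integer $D$ we put $r=D^2$ and list the monomials $x^iy^j$
with $0\le i,j<D$ as $\phi_1,\ldots,\phi_r$, in order of non-decreasing total
degree. When $y$ is a function of $x$, we write $W_l$ for the Wronskian of
$\phi_1,\ldots,\phi_l$ with respect to $x$.

A translation $(x,y)\mapsto(x+\alpha,y+\beta)$ acts on
$\phi_1,\ldots,\phi_l$ by a unipotent triangular matrix. Therefore
\emph{$W_l$ is a polynomial in the derivatives $y',y'',\ldots$ alone.} If
$y^{(j)}$ is given weight $j$, its terms have weight at most $l(l-1)/2$.

\begin{proposition}\label{prop:integer}
Let $H\ge2$ and $D=\lceil2\log_2(2H)\rceil+2$. Let $y$ be a smooth real
function on an open interval $I\subset[-H,H]$ with $|y|\le H$. Assume that
$y',\ldots,y^{(r)}$ and $W_1,\ldots,W_r$ have no zeros on $I$. Then the graph
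of $y$ contains at most $96\,r\,(1+\log_2H)+2$ points of $\ZZ^2$.
\end{proposition}
\proof
Let $x_0\in I$ have distance at least $\delta$ from both ends of $I$, and let
$1\le j<r$. The function $|y^{(j)}|$ is monotone, so on one side of $x_0$ it
is at least $|y^{(j)}(x_0)|$. A $j$-th finite difference on that side with
step $\epsilon<\delta/j$ gives $\epsilon^j|y^{(j)}(x_0)|\le2^jH$. Since
$j^j\le3^jj!$ we find
$$
|y^{(j)}(x_0)|/j!\;\le\;H\,(6/\delta)^j\qquad(0\le j<r)\,.
$$
The functions $x$ and $1$ satisfy the same inequalities, because
$\delta\le H$. Each $\phi_k$ is a product of $2D$ factors $1$, $x$ or $y$.
Hence
\begin{equation}\label{eq:taylor}
\frac{|\phi_k^{(j)}(x_0)|}{j!}\;\le\;H^{2D}\binom{j+2D-1}{j}
\Big(\frac6\delta\Big)^j\;\le\;(2H)^{2D}\Big(\frac{12}\delta\Big)^j
\qquad(0\le j<r)\,.
\end{equation}

Let $I'$ be an interval of length at most $\delta/48$ whose points have
distance at least $\delta$ from the ends of $I$. Suppose that the graph has
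integer points over $x_1<\ldots<x_r$ in $I'$. Then
$\Delta=\det\big(\phi_k(x_l,y(x_l))\big)$ is an integer. Since
$W_1,\ldots,W_r$ do not vanish, a non-trivial linear combination of
$\phi_1,\ldots,\phi_r$ has at most $r-1$ zeros on $I$ \cite{Po}. So
$\Delta\ne0$.

On the other hand, $\Delta$ is $\prod_{k<l}(x_l-x_k)$ times the determinant
of the divided differences of orders $0,\ldots,r-1$. These are bounded by
(\ref{eq:taylor}). As $(2H)^{2D}\le2^{D(D-2)}$ we obtain
$$
|\Delta|\;\le\;r!\,(2H)^{2Dr}\,4^{-r(r-1)/2}\;\le\;
\big(D^2\,2^{1-2D}\big)^r\;<\;1\,.
$$
This contradiction shows that there are fewer than $r$ integer points over
$I'$.

For each integer $k$ with $0\le k\le\log_2H$, the points whose distance to
the nearer end of $I$ lies in $[2^k,2^{k+1}]$ are covered by $96$ such
intervals, with $\delta=2^k$. The rest of $I$ contains at most two integers.
\qed

We call $u$ and $v$ \emph{independent} if $u^pv^q$ is non-constant for all
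$(p,q)\in\ZZ^2\setminus\{0\}$. Equivalently, the vectors
$(\ord_Pu,\ord_Pv)$ with $P\in C$ generate a lattice of rank $2$.

\begin{lemma}\label{lem:independent}
If $u$ and $v$ are independent, then any local branches of $\log u$ and
$\log v$ are algebraically independent over $\CC$.
\end{lemma}
\proof
Suppose that $F(\log u,\log v)=0$ for a polynomial $F$. Continuation around
the zeros and poles shows that $F$ vanishes on a translate of $2\pi\ii$ times
the above lattice. Hence $F=0$.
\qed

\begin{theorem}\label{thm:count}
There is an absolute constant $c$ with the following property. Let $u,v$ be
independent meromorphic functions on $C$ of degree at most $H$, where
$H\ge2$ is an integer. Put $n=n(u,v)$ and
$\cZ=\{p\in C:u(p)=v(p)=1\}$. Then
$$
\sum_{p\in\cZ}\min\big(\ord_p(u-1),\,\ord_p(v-1)\big)\;\le\;
c\,\big(n^2+n(\log H)^9\big)\,.
$$
\end{theorem}
\proof
For $p\in\cZ$ we have $\ord_p(u-1)=1+\ord_p(du/u)$. So the sum is at most
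$\sharp\cZ+n$, and it suffices to bound $\sharp\cZ$. Take $D$ and $r$ as in
Proposition \ref{prop:integer} and put
\begin{equation}\label{eq:xy}
x=\frac{\log u}{2\pi\ii}\,,\qquad y=\frac{\log v}{2\pi\ii}\,.
\end{equation}
Then $d/dx$ is a meromorphic vector field on $C$. The derivatives $y^{(j)}$
with $j\ge1$ and the Wronskians $W_l$ are single-valued meromorphic
functions. By Lemma \ref{lem:independent} none of them is identically zero.

Let $Q$ be the sum of the divisor of zeros of $du/u$ and the reduced divisor
$S(u)\cup S(v)$. Its degree is at most $2n$, and the poles of $y'$ are
bounded by $Q$. At a point of multiplicity $e\ge1$ in $Q$, the operator
$d/dx$ raises the order of a pole by at most $e+1\le2e$. It creates no poles
elsewhere. So the poles of $y^{(j)}$ are bounded by $2jQ$, and those of
$W_l$ by $r^2Q$. Each of the functions $y',\ldots,y^{(r)},W_1,\ldots,W_r$
thus has at most $2nr^2$ zeros.

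Let $E$ consist of all these zeros and the support of $Q$, together with one
point on each component of $\Gamma_u$ which would otherwise miss $E$. By
Lemma \ref{lem:graph} we have $\sharp E=O(nr^3)$, and $\Gamma_u\setminus E$
is a union of $O(nr^3)$ open arcs.

Let $p\in\cZ$ be neither in $E$ nor isolated in $\Gamma_u\cap\Gamma_v$, and
let $J$ be the arc through $p$. By analyticity $|v|=1$ on $J$. Choose the
branches (\ref{eq:xy}) along $J$ which vanish at $p$. Both are real and
strictly monotone on $J$. Both are bounded by $H$ in absolute value, since
$u$ and $v$ take the value $1$ at most $H$ times. The points of $\cZ\cap J$
are the integer points on the graph of $y$ as a function of $x$. By
Proposition \ref{prop:integer} there are $O(r\log H)$ of them.

With Proposition \ref{prop:isolated} we get
$\sharp\cZ=O(n^2+nr^4\log H)$. Finally $r=O((\log H)^2)$.
\qed

\section{The lattice $\LL$ and the line $\ell$.}

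From now on $\LL$ is a subgroup of $\{a\in\ZZ^N:a_1+\ldots+a_N=0\}$, given
by a basis. It defines a subgroup of the torus in $\PP^{N-1}$, namely
$$
X_\LL^\circ:=\{[z_1:\ldots:z_N]\;:\;z_1\cdots z_N\neq0,\;\;
z^a=1\textrm{ for all }a\in\LL\}\,.
$$
We denote its closure by $X_\LL$. A line $\ell$ in $\PP^{N-1}$ is given by a
parametrization
$$
t\mapsto[\ell_1(t):\ldots:\ell_N(t)]\,,\qquad
\ell_i(t)=p_i+q_it\,,\quad(p_i,q_i)\in\ZZ^2\setminus\{0\}\,.
$$
Its Pl\"ucker coordinates are the numbers $p_iq_j-p_jq_i$. If $q_i=0$ we
regard $\infty$ as the root of $\ell_i$. The \emph{size} $s$ is the total
number of bits in these data. Thus $N\le s$, and all the given integers have
absolute value at most $2^s$.

\begin{definition}
For $a\in\LL$ we put $u_a:=\prod_i\ell_i^{a_i}\in\QQ(t)$. If $u_a$ is not
constant, its \emph{cancellation ratio} is
$$
\kappa(a):=\frac{|a_1|+\ldots+|a_N|}{2\deg u_a}\;\ge\;1\,.
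$$
\end{definition}

The points of $\ell\cap X_\LL^\circ$ correspond to those $\tau\in\PP^1$ which
are not roots of any $\ell_i$ and satisfy $u_a(\tau)=1$ for all $a\in\LL$.

\begin{condition}\label{cond}
If $\ell_i$ and $\ell_j$ are proportional, then $a_ia_j\ge0$ for all
$a\in\LL$.
\end{condition}

This holds for every $\LL$ if the Pl\"ucker coordinates with $i\neq j$ are
all non-zero. Under Condition \ref{cond} nothing cancels in the product
$u_a$. So $u_a$ is non-constant and $\kappa(a)=1$ for every $a\ne0$. In
particular, linearly independent $a,b\in\LL$ give independent functions
$u_a,u_b$.

We write $\mathrm h$ for the absolute logarithmic Weil height.

\begin{proposition}\label{prop:height}
Let $u_a$ be non-constant. If $\tau\in\overline\QQ$ is not a root of any
$\ell_i$ and $u_a(\tau)=1$, then $\mathrm h(\tau)=O(\kappa(a)N^3s)$.
\end{proposition}
\proof
Write $\ell_i=c_im_{\nu(i)}$ with $c_i\in\ZZ$, where the $m_\nu$ are
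primitive and pairwise non-proportional. Let $\mu_\nu$ be the sum of the
$a_i$ with $\nu(i)=\nu$. Then $\sum\mu_\nu=0$ and $\sum|\mu_\nu|=2\deg u_a$.
Let $T$ be the absolute value of the product of all $c_i$ and all
determinants $\det(m_\nu,m_{\nu'})$ with $\nu<\nu'$. We have
$\log T=O(N^2s)$.

Let $w$ run through the places of $\QQ(\tau)$, with $|\cdot|_w$ extending the
usual absolute values on $\QQ$. Let $d_w$ be the local degree divided by the
global degree. Put
$$
\lambda_{\nu,w}=\log\max(1,|\tau|_w)-\log|m_\nu(\tau)|_w\,.
$$
The product formula and the equation $u_a(\tau)=1$ give
\begin{equation}\label{eq:local}
\sum_wd_w\lambda_{\nu,w}=\mathrm h(\tau)\,,\qquad
\sum_\nu\mu_\nu\lambda_{\nu,w}=\sum_ia_i\log|c_i|_w\,.
\end{equation}

Set $\gamma_w=-\log|T|_w$ for finite $w$ and $\gamma_w=(s+1)\log2$ for
infinite $w$. Then $|\log|c_i|_w|\le\gamma_w$ and
$\lambda_{\nu,w}\ge-\gamma_w$. Cramer's rule expresses $1$ and $\tau$ through
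$m_\nu(\tau)$ and $m_{\nu'}(\tau)$. It shows that, for each $w$, at most one
$\lambda_{\nu,w}$ exceeds $\gamma_w$.

Fix $\nu$ with $|\mu_\nu|\ge2\deg u_a/N$. If $\lambda_{\nu,w}>\gamma_w$, the
second equation in (\ref{eq:local}) yields
$|\mu_\nu|\lambda_{\nu,w}\le2\gamma_w\sum|a_i|$. So
$\lambda_{\nu,w}\le2N\kappa(a)\gamma_w$ for every $w$. The first equation now
gives $\mathrm h(\tau)\le2N\kappa(a)(\log T+(s+1)\log2)$.
\qed

\section{The algorithm.}

We use the following results. Each provides a deterministic algorithm which
runs in polynomial time. Polynomials are written here in the dense encoding.

\begin{enumerate}
\item[(A)] One can factor polynomials over $\QQ$. In a lattice of rank $r$
with a given rational basis one can find a non-zero vector at most
$2^{(r-1)/2}$ times as long as the shortest one \cite{LLL}.
\item[(B)] One can approximate all complex roots of a non-zero polynomial
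over $\QQ(\ii)$ to a number of bits given in unary \cite{Pa}.
\item[(C)] Suppose that the minimal polynomial over $\ZZ$ of $\tau\in\CC$ has
degree at most $k$ and coefficients at most $2^k$ in absolute value. Then it
can be recovered in time $k^{O(1)}$ from an approximation of $\tau$ to
$k^{O(1)}$ bits \cite{KLL}.
\item[(D)] Given a number field $\QQ[t]/(P)$, non-zero elements $\theta_i$ of
it, and integers $a_i$ in binary, one can decide whether
$\prod\theta_i^{a_i}=1$ \cite{Ge}.
\end{enumerate}

\begin{theorem}\label{thm:algorithm}
Let $a,b$ be members of the given basis of $\LL$ such that $u_a$ and $u_b$
are independent. Then the set
$\cZ=\{\tau\in\PP^1:u_a(\tau)=u_b(\tau)=1\}$ can be computed
deterministically in time $(s\,\kappa(a))^{O(1)}$. The output states whether
$\infty\in\cZ$ and lists the minimal polynomials of the other points.
\end{theorem}
\proof
We call a quantity \emph{small} if it is bounded by a fixed polynomial in
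$s\,\kappa(a)$.

The roots of the $\ell_i$ and the point $\infty$ are rational. After
collecting proportional factors, the values of $u_a$ and $u_b$ at such a
point are $0$, $\infty$ or explicit products of powers of integers. So these
points can be tested with (D). Let $\cZ'$ be the rest of $\cZ$.

It suffices to produce, in small time, a list of non-zero polynomials over
$\QQ$ whose roots include $\cZ'$. We then factor them and test each
irreducible factor with (D). The list is constructed in four steps.

\medskip\noindent\emph{Step 1: covering by discs.}
The set $\cZ'$ is stable under the Galois group of $\QQ$. Theorem
\ref{thm:count}, with $n\le N$ and $H=N2^s$, shows that its points have small
degree. By Proposition \ref{prop:height} they have small height. A non-zero
algebraic number $\theta$ satisfies Liouville's inequality
\begin{equation}\label{eq:liouville}
|\log|\theta||\;\le\;[\QQ(\theta):\QQ]\,\mathrm h(\theta)\,.
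\end{equation}
So there is a small integer $B$ such that
$2^{-B}\le|\tau-\alpha|\le2^B$ for all $\tau\in\cZ'$ and all finite roots
$\alpha$ of the $\ell_i$. Finite roots exist because $u_a$ is non-constant.

Put $\Lambda=2^{32}$. For each finite root $\alpha$ and each integer $k$ with
$|k|\le B$, let $\rho=2^{k-35}$. Take all points
$t_0\in\alpha+\rho\,\ZZ[\ii]$ with $|t_0-\alpha|\le2^{k+2}$ which have
distance at least $2\Lambda\rho$ from every finite root. This gives $O(NB)$
discs $|t-t_0|\le\rho$.

These discs cover $\cZ'$. Indeed, for $\tau\in\cZ'$ take the nearest root
$\alpha$, the integer $k$ with $2^k\le|\tau-\alpha|<2^{k+1}$, and a grid
point $t_0$ within distance $\rho$ of $\tau$.

Fix one of the discs and write $t=t_0+\rho z$. Then
$\ell_i(t)=\ell_i(t_0)(1+\epsilon_iz)$ with $|\epsilon_i|\le1/(2\Lambda)$.
Using principal values, put
$$
x(z)=\frac1{2\pi\ii}\sum_ia_i\big(\log\ell_i(t_0)+\log(1+\epsilon_iz)\big)\,,
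$$
and define $y(z)$ in the same way with $b$ in place of $a$. These functions
take integer values at the points of $\cZ'$ in the disc. They are holomorphic
on $|z|\le\Lambda$ and bounded there by a number $M\ge2$, the same for all
discs, with $\log M$ small.

Choose a small multiple $D$ of $8$ with $D\ge2\log_2M+2$. Put $r=D^2$ and
$K=r/8$. Then $r\ge64$ and $rM^{2D}\le2^r$.

\medskip\noindent\emph{Step 2: an auxiliary function.}
Write $\phi_k(x(z),y(z))=\sum_{j\ge0}c_{kj}z^j$. Cauchy's inequality gives
$|c_{kj}|\le M^{2D}\Lambda^{-j}$. From the explicit series for $x$ and $y$,
any small number of these coefficients can be computed to a small number of
bits in small time. For $j<K$ we compute $\tilde c_{kj}\in\QQ(\ii)$ with
$|\tilde c_{kj}-c_{kj}|\le2^{-3r}$. Consider the lattice of rank $r$ in
$\RR^r\times\CC^K$ formed by the vectors
$$
\Big(\,2^{-2r}e\,,\ \big(\textstyle\sum_ke_k\tilde c_{kj}\big)_{j<K}\Big)\,,
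\qquad e\in\ZZ^r\,.
$$

There are more than $2^{r^2}$ vectors $e\in\{0,\ldots,2^r\}^r$. For each of
them the last $2K$ real coordinates lie in $[-2^{2r+1},2^{2r+1}]$. This range
is covered by $2^{(3r+2)2K}\le2^{r^2}$ cubes of side $2^{-r}$. Two vectors
fall in the same cube, and their difference gives a non-zero lattice vector
whose real coordinates are all at most $2^{-r}$ in absolute value.

So (A) finds a lattice vector of length at most
$\eta:=\sqrt r\,2^{-r/2}$, belonging to some $e\ne0$. In particular
$|e_k|\le2^{2r}\eta$. Put
$$
G(z):=\sum_ke_k\,\phi_k(x(z),y(z))\,.
$$
Then $|G|\le2^{3r}$ on $|z|\le\Lambda$. On $|z|\le1$ we add the contributions
of the rounded coefficients, the rounding errors and the tail, and get
$$
|G(z)|\;\le\;K\eta+Kr\,2^{-r}\eta+2^{2r+1}rM^{2D}\Lambda^{-K}\eta
\;\le\;(K+2)\eta\;<\;1\,.
$$
At a point of $\cZ'$ in the disc the value of $G$ is an integer. \emph{Hence
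$G$ vanishes at every such point.}

\medskip\noindent\emph{Step 3: a lower bound for $G$.}
Let $W$ be the Wronskian with respect to $t$ of the $r$ functions
$\phi_k(\log u_a,\log u_b)$. Formally it is a polynomial in the two
logarithms with coefficients in $\QQ(t)$. As before it is invariant under
translation of the logarithms, so $W\in\QQ(t)$. By Lemma
\ref{lem:independent} it is not zero.

To compute $W$, differentiate formally and then replace the logarithms by
$0$. The $j$-th derivatives have denominator $(\ell_1\cdots\ell_N)^j$, and
their numerators have small degree and small bit size. So $W$ is computed in
small time. We put its numerator on our list.

Now let $\tau=t_0+\rho\zeta\in\cZ'$ with $|\zeta|\le1$ and $W(\tau)\ne0$.
Consider the $r\times r$ matrix of the Taylor coefficients at $\zeta$, of
orders $0,\ldots,r-1$, of the functions $\phi_k(x(z),y(z))$. Its entries are
at most $M^{2D}$ in absolute value. Its determinant is
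$$
W(\tau)\,\rho^{r(r-1)/2}\,(2\pi\ii)^{-r(D-1)}\big/\textstyle\prod_{j<r}j!\,.
$$
The number $W(\tau)$ has small degree and height. By (\ref{eq:liouville}) and
Cramer's rule the inverse matrix has entries at most $2^{B_1}/r$ in absolute
value, for a small $B_1$ independent of $\tau$.

Write $G(\zeta+z)=\sum g_jz^j$. We know that $g_0=0$, and $e$ is a non-zero
integer vector. Hence
\begin{equation}\label{eq:lower}
|g_l|\ge2^{-B_1}\qquad\textrm{for some }l\textrm{ with }1\le l<r\,.
\end{equation}

\medskip\noindent\emph{Step 4: recovering $\tau$.}
Let $B_2>B_1+1$ be a small integer. By truncating and rounding the Taylor
series of $G$ we compute $\tilde G\in\QQ(\ii)[z]$ of degree at most $B_2+3r$
with $|G-\tilde G|\le2^{-B_2}$ on $|z|\le2$.

Let $\tau$, $\zeta$ and $l$ be as in Step 3, and write
$\tilde G(\zeta+z)=\sum\tilde g_jz^j$. Cauchy's inequality and
(\ref{eq:lower}) give $|\tilde g_0|\le2^{-B_2}$ and
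$|\tilde g_l|\ge2^{-B_1-1}$. Let $\delta$ be the distance from $\zeta$ to the
nearest root of $\tilde G$. Factoring $\tilde G$ into linear factors shows
that $\delta^l|\tilde g_l|\le(\deg\tilde G)^l|\tilde g_0|$. Therefore
$$
\delta\;\le\;(B_2+3r)\,2^{(B_1+1-B_2)/r}\,.
$$
Since $\tau$ has small degree and height, a suitable small $B_2$ makes
$\rho\delta$ less than half the error allowed in (C).

For every disc with $\tilde G$ non-constant we approximate the roots of
$\tilde G$ by (B). We apply (C) to the corresponding values of $t$, stopping
it if it exceeds its time bound, and add the non-zero polynomials it returns
to our list. The roots of the polynomials on the list now include $\cZ'$.
\qed

\begin{theorem}\label{thm:line}
Assume that $\LL$ and $\ell$ satisfy Condition \ref{cond}. Then one can
decide deterministically in time $s^{O(1)}$ whether $\ell$ meets
$X_\LL^\circ$. If $\LL$ has rank at least $2$, one can compute the
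intersection within the same time bound.
\end{theorem}
\proof
If $\LL=0$ the intersection is not empty.

Let $\LL=\ZZ a$. The equation $u_a=1$ has $\deg u_a$ solutions in $\PP^1$,
counted with multiplicity. By (D) we find which roots $\alpha$ of the
$\ell_i$ are among them. Their multiplicities $1+\ord_\alpha(du_a/u_a)$ can
be read off from $du_a/u_a=\sum a_i\,d\ell_i/\ell_i$. The intersection is
empty exactly when these multiplicities add up to $\deg u_a$.

If the rank is at least $2$, we apply Theorem \ref{thm:algorithm} to two
basis vectors; here $\kappa=1$. We discard the roots of the $\ell_i$ and test
the remaining basis vectors with (D).
\qed

\section{Resultants and discriminants.}

Let $\cA=\{\omega_1,\ldots,\omega_N\}\subset\ZZ^d$ and let $\LL$ be the
lattice of affine relations between these points. We consider Laurent
polynomials $\sum c_i\xi^{\omega_i}$ in $\xi=(\xi_1,\ldots,\xi_d)$. Exponents
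and coefficients are written in binary, and $d$ and $N$ are part of the
input.

A basis of $\LL$ can be computed in polynomial time. The group $\ZZ^N/\LL$
embeds in $\ZZ^{d+1}$, and each of its characters extends to $\ZZ^{d+1}$. So
$X_\LL^\circ$ is the image of $(\CC^*)^d$ under
$\xi\mapsto[\xi^{\omega_1}:\ldots:\xi^{\omega_N}]$.

\begin{corollary}\label{cor:systems}
Let $f_1,\ldots,f_{N-2}$ be Laurent polynomials supported on $\cA$ such that
every non-trivial linear combination of them has at least three terms.
\begin{enumerate}
\item If the coefficients are rational, one can decide in deterministic
polynomial time whether the $f_j$ have a common zero in $(\CC^*)^d$.
\item Let the coefficients be complex. Suppose that $\cA$ affinely generates
$\ZZ^d$ and that $\LL$ contains two linearly independent vectors of
$\ell^1$-norm at most $H$. Then there are $O(N^2+N(\log H)^9)$ common zeros
in $(\CC^*)^d$.
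\end{enumerate}
\end{corollary}
\proof
The kernel of the coefficient matrix defines a line $\ell$. A polynomial
$\sum c_i\xi^{\omega_i}$ lies in the span of the $f_j$ exactly when
$\sum c_i\ell_i=0$. So the $\ell_i$ are non-zero and pairwise
non-proportional. The common zeros are the points of $(\CC^*)^d$ which map to
$\ell\cap X_\LL^\circ$, and the first assertion follows from Theorem
\ref{thm:line}. In the second assertion the map $(\CC^*)^d\to X_\LL^\circ$ is
injective, and Theorem \ref{thm:count} applies with $C=\PP^1$.
\qed

\begin{corollary}\label{cor:chow}
Let $\LL$ be any lattice as in Section 4 which has rank $2$ and lies in no
coordinate hyperplane. One can decide in deterministic polynomial time
whether the Chow form of $X_\LL$ vanishes at a rational line with non-zero
Pl\"ucker coordinates.
\end{corollary}
\proof
The Chow form vanishes exactly when the line meets $X_\LL$. A point of the
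line has at most one zero coordinate. If this is the $i$-th, choose $a\in\LL$
with $a_i>0$ and split it into its positive and negative parts,
$a=a^+-a^-$. The binomial $z^{a^+}-z^{a^-}$ vanishes on $X_\LL$ but not at
the point. So the line can meet $X_\LL$ only in $X_\LL^\circ$, and Theorem
\ref{thm:line} applies.
\qed

For the lattice of a configuration $\cA$ with $N=d+3$, this decides the
vanishing of the sparse resultant of $d+1$ polynomials whose coefficient
matrix has non-zero maximal minors.

We turn to discriminants. Assume that the lattice of $\cA$ has a basis $a,b$
and that the Gale vectors $\beta_i=(a_i,b_i)$ are all non-zero. Let
$\nabla_\cA$ be the closure in $(\CC^*)^N$ of the set of those $c$ for which
$\sum c_i\xi^{\omega_i}$ has a singular zero in $(\CC^*)^d$. When
$\nabla_\cA$ is a hypersurface, its equation is the $\cA$-discriminant. For
$c\in(\QQ^*)^N$ we take the line
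\begin{equation}\label{eq:horn}
\ell_i(t)=(a_i+b_it)/c_i\,,
\end{equation}
with denominators cleared. The ratio $\kappa(a)$ does not depend on $c$. We
set it equal to $1$ if $u_a$ is constant. It also equals $1$ if no two Gale
vectors point in opposite directions, since Condition \ref{cond} then holds.

\begin{corollary}\label{cor:disc}
One can decide whether $c\in\nabla_\cA$ deterministically in time
$(s\,\kappa(a))^{O(1)}$.
\end{corollary}
\proof
We use the Horn uniformization \cite{Ka}. The point $\xi$ is a singular zero
exactly when $(c_i\xi^{\omega_i})_i\in\LL\otimes\CC$. Hence a singular zero
exists exactly when $(c^a,c^b)$ is a value of
$$
\psi(t)=\Big(\prod_i(a_i+b_it)^{a_i}\,,\ \prod_i(a_i+b_it)^{b_i}\Big)
$$
at a point which is not a root of any $\ell_i$. The map $c\mapsto(c^a,c^b)$
is open. So $c\in\nabla_\cA$ if and only if $(c^a,c^b)\in\psi(\PP^1)$, that
is, if and only if $u_a=u_b=1$ has a solution in $\PP^1$.

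The orders of $(u_a,u_b)$ at the root of $\ell_i$ form the sum of the Gale
vectors on the line $\RR\beta_i$. These sums add up to zero. So either they
span $\RR^2$, and Theorem \ref{thm:algorithm} applies, or they all vanish. In
the latter case $u_a$ and $u_b$ are constants, which we test with (D).
\qed

\section{Two examples.}\label{sec:example}

The first example shows why integer points enter the proof. Take $N=12$ and
let the $\ell_i$ be the polynomials $j\pm t$ with $j\in\{1,2,3,5,7,8\}$. All
Pl\"ucker coordinates are non-zero. Put $E_j=(j+t)/(j-t)$ and
$$
w_1=E_2E_3/E_1\,,\qquad w_2=E_3E_7/E_2\,,\qquad w_3=E_5E_8/E_3\,.
$$
For each of these three fractions the numerator minus the denominator is
$-2t(1+t^2)$. At $t=\ii$ this expresses identities such as
$\arctan\frac12+\arctan\frac13=\arctan1$.

For integers $p,q\ge2$ let $\LL$ be spanned by the exponent vectors of
$u=w_1w_3^p$ and $v=w_2w_3^q$. The line meets $X_\LL$ at $t=0,\pm\ii$, so the
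Chow form vanishes. On the whole imaginary axis $|u|=|v|=1$. Along this axis
$\arg u$ runs from $-(p+1)\pi$ to $(p+1)\pi$. So there are at least $p$
points with $u=1$ and $|v|=1$, a number exponential in the size of $p$.
Absolute values cannot tell these points apart from solutions of $u=v=1$.
Theorem \ref{thm:count} shows that only $O((\log pq)^9)$ of them are
solutions.

The second example shows what happens without Condition \ref{cond}. Let
$c_1,\ldots,c_k$ be positive integers and let the $\ell_i$ be
$t,\,1-t,\,1,\,c_1,\ldots,c_k$. Given integers $p_j,q_j$ in binary, choose
$a$ and $b$ such that
$$
u_a=t\prod_jc_j^{-p_j}\,,\qquad u_b=(1-t)\prod_jc_j^{-q_j}\,.
$$
The line meets $X_\LL^\circ$ if and only if
\begin{equation}\label{eq:unit}
\prod_jc_j^{p_j}+\prod_jc_j^{q_j}=1\,.
\end{equation}
Here $\kappa(a)$ can be exponentially large. Equation (\ref{eq:unit}) can be
tested by reduction modulo a random prime, but we know of no deterministic
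test in polynomial time. Any extension of Theorem \ref{thm:line} to all lines
would have to provide one.

\end{document}
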